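\documentclass{amsart}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\begin{document}

\title{A trefoil summand need not raise the superbridge index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many hyperbolic knots whose superbridge index is
unchanged by connected sum with a trefoil. This disproves Jin's conjecture
that a composite knot has larger superbridge index than each of its summands.
The lower bound comes from a structure theorem: knots of bounded superbridge
index arise from finitely many diagrams by inserting braids, and no braid has
more strings than the difference between the superbridge index and the bridge
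index. In particular, for each bridge index this difference equals one for
only finitely many knots.
\end{abstract}
\maketitle

\section{Introduction}

We work with piecewise smooth knots in $\R^3$ and write $[K]$ for the type of
a knot $K$. For a unit vector $\vec v$, let $b_{\vec v}(K)$ count the local
maxima of $x\mapsto\vec v\cdot x$ on $K$, an arc of maxima being counted once,
and put $s(K)=\max_{\vec v}b_{\vec v}(K)$. The least value of $b_{\vec v}$ over
all directions and all knots of type $[K]$ is Schubert's {\em bridge index\/}
$b[K]$. The least value of $s$ over the knots of this type is Kuiper's
{\em superbridge index\/} $s[K]$. The two basic results are the following
\cite{schubert,kuiper}.

\begin{known}[Schubert]\label{thm:schubert}
For all knots, $b[K_1\sharp K_2]=b[K_1]+b[K_2]-1$.
\end{known}

\begin{known}[Kuiper]\label{thm:kuiper}
Every nontrivial knot satisfies $s[K]>b[K]$. The $(p,q)$ torus knot with
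$2\le p<q$ has superbridge index $\min\{2p,q\}$.
\end{known}

Upper bounds for $s[K]$ can be proved by exhibiting a curve. In this way Adams
et al.\ \cite{adams-etal} showed that $s[K]\le3b[K]-1$. Lower bounds are much
scarcer. Apart from Theorem~\ref{thm:kuiper}, the tables of \cite{shonkwiler}
rely on an explicit form of one result \cite{jeon-jin}.

\begin{known}[Jeon--Jin]\label{thm:jj}
Only finitely many knot types have superbridge index $3$.
\end{known}

Jin \cite{jin} sought an analogue of Theorem~\ref{thm:schubert} for the
superbridge index. He proved that
$\max\{s[K_1]+b[K_2],b[K_1]+s[K_2]\}-1$ is an upper bound for
$s[K_1\sharp K_2]$ when the summands are torus knots, and raised the question
whether all knots satisfy
\begin{equation}\label{eq:question}
s[K_1\sharp K_2]\ge\max\{s[K_1]+b[K_2],\,b[K_1]+s[K_2]\}-1 .
\end{equation}
His Conjecture~3 is the weaker assertion that
\begin{equation}\label{eq:conj}
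s[K_1\sharp K_2]>\max\{s[K_1],s[K_2]\}
\end{equation}
for all nontrivial $K_1$ and $K_2$. We show that it is false.

\section{Theorems and Conjectures}

\begin{thm}\label{thm:main}
There are an integer $n$ and infinitely many hyperbolic knots $K$ such that
$b[K]=n+1$ and
$$s[K\sharp3_1]=s[K]=n+4 .$$
\end{thm}

\begin{cor}
Neither \eqref{eq:question} nor \eqref{eq:conj} holds for all nontrivial knots.
\end{cor}

The main difficulty is the lower bound for $s[K]$, which rests on a general
theorem. A {\em box diagram\/} is a knot diagram with some disjoint empty
boxes, each having $r\ge2$ strings at its top and $r$ at its bottom, where $r$
depends on the box. A {\em filling\/} inserts a braid in every box.

\begin{thm}\label{thm:boxes}
For each $m$ there is a finite set of box diagrams with the following property.
Every nontrivial knot $K$ with $s[K]\le m$ is equivalent to a filling of one of
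them in which no box has more than $s[K]-b[K]$ strings.
\end{thm}

If $s[K]-b[K]=1$ there are no boxes. This extends Theorem~\ref{thm:jj} to every
bridge index.

\begin{cor}\label{cor:finite}
For each $b$, only finitely many knot types have bridge index $b$ and
superbridge index $b+1$.
\end{cor}

The knots of Theorem~\ref{thm:main} have $s[K]-b[K]=3$. The next corollary shows
that no smaller difference would do.

\begin{cor}
For each $b$, only finitely many pairs of nontrivial knot types satisfy
$b[K_1]=b$ and $s[K_1\sharp K_2]\le s[K_1]\le b+2$.
\end{cor}

\pf Theorems~\ref{thm:schubert} and \ref{thm:kuiper} force $K_1\sharp K_2$ to
have bridge index $b+1$ and superbridge index $b+2$. Apply
Corollary~\ref{cor:finite} and the uniqueness of prime decomposition.\qed

\medskip
We do not estimate $n$, and we do not obtain a strict decrease. Our analysis of
the diagrams in Theorem~\ref{thm:boxes} covers only boxes with two strings, and
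so yields at most $s[K]\ge b[K]+3$. We expect that more is true.

\begin{conj}
There are knots with $s[K_1\sharp K_2]<s[K_1]$.
\end{conj}

The knot $K$ of Theorem~\ref{thm:main} has three highly twisted fingers. If a
curve of type $[K]$ twists only two strands at a time, each finger forces a
local extremum. This costs one maximum more than the bridge index requires, and
a trefoil can be tied with that maximum. If three strands are twisted together,
Theorem~\ref{thm:boxes} shows that the cost is just as high. The rest of $K$ is
a long chain of rings which makes the arrangement of the fingers a topological
invariant.

The idea that a forced zigzag can absorb a two-bridge summand comes from the
work of Scharlemann and Thompson \cite{st} and of Blair and Tomova \cite{bt} on
the width of knots. Braiding close to a curve with few extrema is Kuiper's
device \cite{kuiper}; see also \cite{adams-etal}.

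\medskip
By a {\em turning point\/} we mean a local extremum of a height function. Our
curves have $2b_{\vec v}$ turning points for generic $\vec v$. Since
$b_{\vec v}$ is lower semicontinuous in $\vec v$, upper bounds need only be
checked for generic $\vec v$. Section~\ref{sec:tangled} prepares the lower
bounds. Sections~\ref{sec:hexagon} and \ref{sec:strip} construct the examples,
and Section~\ref{sec:topology} studies their topology. The two theorems are
proved in Section~\ref{sec:proofs}.

\section{Tangled strands}\label{sec:tangled}

In this section $P$ is a nontrivial polygonal knot with $s(P)\le m$ whose
vertices have distinct $z$-coordinates. A horizontal slab containing no local
extremum of $z$ meets $P$ in at most $2m$ {\em strands\/} $z\mapsto(f_i(z),z)$,
where $f_i(z)\in\R^2$. Intervals are compact intervals of $z$-values in such a
slab.

A set $A$ of strands is {\em tangled\/} on an interval $J$ if for every
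$\xi\in\R^2$ the following graph on $A$ is connected: join $i$ and $j$ when
$\xi\cdot f_i(z)=\xi\cdot f_j(z)$ for some $z\in J$. The maximal tangled sets
partition the strands, and we call them the {\em classes\/} of $J$. Enlarging
$J$ can only merge classes, and the classes of a sufficiently short interval
are single strands.

For an affine function $h$ on $\R^3$, put $h_i(z)=h(f_i(z),z)$. Taking $\xi$ to
be the horizontal part of the gradient of $h$, we obtain:
\begin{itemize}
\item[$(*)$] If a set tangled on $J$ is divided into two nonempty parts, then
$h_i(z)=h_j(z)$ for some $z\in J$ and some $i,j$ in different parts.
\end{itemize}
We use the following form of Fan's theorem \cite{fan,simonyi-tardos}.

\begin{known}[Fan]\label{thm:fan}
Let $U_1,U_2,\dots$ be finitely many open subsets of $S^d$ such that
$U_k\cap(-U_k)=\emptyset$ and the sets $\pm U_k$ cover $S^d$. Then there are
$k_0<\dots<k_d$ with $\bigcap_j(-1)^jU_{k_j}\ne\emptyset$.
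\end{known}

\begin{lem}\label{lem:alternate}
Let a set $A$ of at least two strands be tangled on disjoint intervals
$J_1<\dots<J_{4m+1}$. Then some affine function $h$, constant on no edge of $P$,
is negative, positive, negative and positive on all strands of $A$ over four of
these intervals, in this order.
\end{lem}

\pf Identify the functions $h=\vec v\cdot x+c$ with $|\vec v|^2+c^2=1$ with
$S^3$. Let $U_k$ consist of those that are positive on all strands of $A$ over
$J_k$. By Theorem~\ref{thm:fan} and a small perturbation, it suffices to show
that the sets $\pm U_k$ cover $S^3$.

Constant functions are covered. If $h$ is not constant, its zero set meets $P$
in at most $2m$ points and arcs, because a local extremum separates consecutive
ones. Hence some $J_k$ contains the height of none of these points and of no
endpoint of these arcs. Over $J_k$ each $h_i$ is positive, negative or
identically zero. By $(*)$ the same case occurs for all $i\in A$. In the third
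case the strands are disjoint and coplanar, so some $\xi$ distinguishes them at
every level. This is impossible for a tangled set.\qed

\begin{lem}\label{lem:monotone}
Let $\Lambda=(m+1)^2$. Suppose that $A$ is tangled on $\Lambda$ disjoint
subintervals of $[z_0,z_1]$ and that $h_i$ is strictly monotone on $[z_0,z_1]$
for all $i\in A$. Then, after replacing $h$ by $-h$ if necessary, all these
$h_i$ increase and $\max_Ah_i(z_0)<\min_Ah_i(z_1)$.
\end{lem}

\pf An increasing and a decreasing function agree at most once, and there are at
most $m^2$ such pairs. By $(*)$, only one kind occurs, say increasing. Consider
the set of strands that have reached the value $\max_Ah_i(z_0)$. By $(*)$ it
gains a member during each subinterval until it is all of $A$. This takes fewer
than $2m$ subintervals.\qed

\medskip
Let $J=[z_0,z_1]$ and $z_0<z_*<z_1$. Define $\bar f_i$ to be affine on
$[z_0,z_*]$ and on $[z_*,z_1]$, equal to $f_i$ at $z_0$ and $z_1$, and equal at
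$z_*$ to the centroid of the points $f_j(z_*)$ with $j$ in the class of $i$.

\begin{lem}\label{lem:collapse}
The strands $\bar f_i$ are disjoint, except that those of each class meet at a
vertex at level $z_*$. The braid $f$ over $J$ is isotopic, relative to its ends,
to the result of replacing each vertex by a small braid. For a class $\{i,j\}$,
this braid turns through the same angle as $f_i-f_j$.
\end{lem}

\pf If $A$ and $A'$ are distinct classes, their union is not tangled. Hence for
some $\xi$ no strand of $A$ is joined to a strand of $A'$. The graphs on $A$ and
on $A'$ are connected, so after changing the sign of $\xi$ we have
$\xi\cdot f_i<\xi\cdot f_j$ on $J$ for all $i\in A$ and $j\in A'$. These
inequalities, for all pairs of classes, define an open convex set $\mathcal C$
of configurations. It contains the paths $f$ and $\bar f$.

Let $\rho_i$ be $f_i$ minus the centroid of its class. Then $\bar f_i$ is the sum
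of the centroid of its class and $\lambda(z)\rho_i(\theta(z))$. Here $\lambda$ is
piecewise affine, equal to $1$ at $z_0,z_1$ and to $0$ at $z_*$, and $\theta$
jumps from $z_0$ to $z_1$ at $z_*$. Replace $\lambda$ by $\max\{\lambda,\delta\}$,
and let $\theta$ run continuously from $z_0$ to $z_1$ while $\lambda\le\delta$.
For small $\delta$ we get a braid $\tilde f$ in $\mathcal C$ of the required form.
The linear homotopy from $f\circ\theta$ to $\tilde f$ stays in $\mathcal C$ and
only rescales the differences within each class by positive factors. It is
therefore an isotopy.\qed

\begin{prop}\label{prop:excess}
There is a number $M$, depending only on $m$, with the following property. If a
slab contains $M$ disjoint intervals, each having a class of at least $k\ge2$
strands, then $s(P)\ge b[P]+k$.
\end{prop}

\pf Put $Q=2\Lambda(2m+1)(4m+1)$ and $M=Q^{2m}$. Divide the intervals into $Q$
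equal groups of consecutive ones, divide each group likewise, and so on. The
{\em span\/} of a group is the least interval containing it. Starting with the
whole family, pass to a subgroup whenever its span has more classes. There are
at most $2m$ classes. So we stop at a span containing $Q$ disjoint intervals,
the {\em pieces}, which have the same classes as the span itself. Every
subinterval containing a piece has these classes too. One class $A$ has at least
$k$ strands.

Divide the pieces into $4m+1$ equal consecutive blocks and apply
Lemma~\ref{lem:alternate} to their spans. We get a function $h$, with gradient
in the direction $\vec v$, and four blocks on which $A$ has the signs $-,+,-,+$.
As $h$ has at most $2m$ turning points, the first block contains $2\Lambda$
consecutive pieces over whose span $[z_0,z']$ all $h_i$ are strictly monotone.
Choose $z_*$ between the first and the last $\Lambda$ of these pieces, and
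choose $z_1$ generically in the fourth block. Replace $f$ by $\bar f$ over
$[z_0,z_1]$.

Let $\bar h_i$ be the value of $h$ at the vertex of the class of $i$. By
Lemma~\ref{lem:monotone}, applied on both sides of $z_*$, the strand $f_i$
attains the value $\bar h_i$ within $(z_0,z')$. So the replacement only deletes
terms from the cyclic sequence of heights along $P$, and creates no turning
points. For $i\in A$, a sequence $\bar h_i,a,a',h_i(z_1)$ with signs $-,+,-,+$
is replaced by $\bar h_i,h_i(z_1)$. Thus at least $2k$ turning points are lost.

By Lemma~\ref{lem:monotone} again, the segments entering a vertex from below are
all increasing or all decreasing for $h$. Merge them just before the vertex into
a short common segment of the same kind, and replace this segment by a thin
braid on which $h$ is monotone. By Lemma~\ref{lem:collapse} we can choose these
braids so as to recover $[P]$. Hence $b[P]\le b_{\vec v}(P)-k$.\qed

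\section{A hexagon with three fingers}\label{sec:hexagon}

Fix a basis $(\vec u,\vec d,\vec q\,)$ of $\R^3$. A smooth arc
$\gamma\colon[0,1]\to\R^3$ is an {\em $\ep$-arc\/} for this basis if
$$|\gamma'-\vec u\,|<\sqrt\ep,\qquad|\ep^{-1}\gamma''-\vec d\,|<\sqrt\ep,\qquad
|\ep^{-2}\gamma'''-\vec q\,|<\sqrt\ep .$$
This condition is $C^3$-open. For small $\ep$ it holds for a cubic arc with
$\gamma''=\ep\vec d+\ep^2t\vec q$ and either $\gamma'(0)=\vec u$ or
$\gamma(1)-\gamma(0)=\vec u$. Fix a small $\delta>0$ and take $\ep$ much smaller.
For every unit vector $\vec v$, the function $\phi=\vec v\cdot\gamma'$ satisfies:
\begin{itemize}
\item[(i)] if $|\vec v\cdot\vec u\,|\ge\delta$, then $\phi$ has the sign of
$\vec v\cdot\vec u$;
\item[(ii)] if $|\vec v\cdot\vec d\,|\ge\delta$, then $\phi'$ has the sign of
$\vec v\cdot\vec d$;
\item[(iii)] otherwise $\vec v\cdot\vec q\ne0$, and $\phi''$ has its sign.
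\end{itemize}
In particular $\phi$ has at most two zeros.

\begin{lem}\label{lem:twist}
Let two disjoint arcs be sufficiently $C^3$-close to an $\ep$-arc $\gamma$. Then
any number of half twists can be inserted in them, inside one thin cylinder
around the middle third of $\gamma$, so that the result consists of two
$\ep$-arcs.
\end{lem}

\pf After a small reparametrization, the middle thirds are $\gamma_0\pm\eta$,
where $\eta$ is $C^3$-small, nowhere zero, and takes values in the span of
$\vec d$ and $\vec q$. Identify this plane with $\mathbb C$. Fix a function
$\theta$ rising from $0$ to $1$, and a bump function $\chi$ supported in the
middle third and equal to $1$ on the support of $\theta'$. To insert $j$ half
twists, replace $\eta$ by $(1-\chi+\kappa\chi)e^{\pi ij\theta}\eta$. If $\kappa>0$
is small in terms of $j$, the $C^3$-norm of this function is at most a fixed
multiple of that of $\eta$.\qed

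\medskip
Let $\e_1,\e_2,\e_3$ be the standard basis, with indices modulo $3$, and put
$$y_1=\tfrac1{12}(1,2,3),\quad y_2=\tfrac1{12}(3,1,2),\quad
y_3=\tfrac1{12}(2,3,1),\quad y_3'=\tfrac1{12}(3,1,3).$$
The hexagon $\e_1y_1\e_2y_2\e_3y_3$ is a trefoil. Indeed, the projection
$12(x_1-x_3,x_2-x_3)$ sends its vertices to
$$(12,0),\ (-2,-1),\ (0,12),\ (1,-1),\ (-12,-12),\ (1,2).$$
There are three crossings, at which $\e_iy_i$ passes over $\e_{i+1}y_{i+1}$, and
they alternate. If $y_3$ is replaced by $y_3'$, which projects to $(0,-2)$, only
one crossing remains and the hexagon is unknotted.

We attach a {\em finger\/} at each $\e_i$. Let $\vec d_i=\e_{i+1}+\frac14\e_{i+2}$
and
$$\gamma_i(t)=(1+t)\e_i+\tfrac12\ep t^2\vec d_i-\tfrac16\ep^2t^3\e_{i+2}.$$
This is an $\ep$-arc for $(\e_i,\vec d_i,-\e_{i+2})$. We also fix three mutually
orthogonal vectors
$$\vec u_*=(8,8,1),\qquad \vec a=(1,-1,0),\qquad \vec v_*=(1,1,-16)/\sqrt{258}.$$
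On reaching $\e_i$, the new curve runs out along $\gamma_i$ and returns along a
translate of $\gamma_i$. The translations are $\kappa\vec u_*$, $\kappa\vec u_*$
and $-2\kappa\vec u_*$ for $i=1,2,3$, where $\kappa$ is small enough for
Lemma~\ref{lem:twist}. The parts in between are translated accordingly. The three
translations sum to zero, so the last two edges, from $\e_3$ to $\e_1$, stay in
place.

The far ends of the two strands of a finger are joined by two short segments
meeting at an {\em apex}. They form a convex U-turn, the {\em tip\/} $T_i$, in a
plane parallel to $\gamma_i'(1)$ and $\vec u_*$. A tip accounts for exactly one
turning point in every generic direction. We obtain a trefoil $C$ using $y_3$
and an unknot $C'$ using $y_3'$.

\begin{lem}\label{lem:core}
The following hold for both $C$ and $C'$, even after the six strands of the
fingers are replaced by any $\ep$-arcs with the same end tangents.
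\begin{itemize}
\item[(a)] There are at most $8$ turning points in every generic direction.
\item[(b)] The great circle $\vec u_*^\perp$ contains an arc $I$ which joins a
normal of $T_1$ to a normal of $T_2$, has $\vec v_*$ in its interior, and misses
$\pm\vec a$. There are at most $6$ turning points for directions near $I$, and
exactly $4$ for directions near $\vec v_*$.
\end{itemize}
\end{lem}

\pf Let $y_{ij}$ be the vertex of the hexagon between $\e_i$ and $\e_j$. Let
$\sigma_{ij}$ be the number of sign changes in
$$-v_i,\quad \vec v\cdot y_{ij}-v_i,\quad v_j-\vec v\cdot y_{ij},\quad v_j,$$
and let $\sigma$ be the sum over the three pairs. The number of turning points is
$3+\sigma+\zeta$, where $\zeta$ counts the zeros of $\phi$ on the six strands.
On a strand of the $i$-th finger, $\phi(0)=v_i$.

The coordinates of $y_{ij}$ lie in $[\frac1{12},\frac14]$. Hence
$\vec v\cdot y_{ij}$ lies strictly between the least and the greatest of
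$0,v_1,v_2,v_3$. If all $v_i$ are positive, then $\sigma_{ij}=1$ unless
$\vec v\cdot y_{ij}>v_i,v_j$. This can happen for only one pair, so $\sigma\le5$.
If $v_i>v_j>0>v_k$, then $\sigma_{ij}=1$, $\sigma_{ik}=0$ and $\sigma_{jk}\le2$.
Moreover
\begin{equation}\label{eq:sigma}
\sigma=1\quad\text{if }\ v_i>v_j>0>v_k\ \text{ and }\ \vec v\cdot y_{jk}<0 .
\end{equation}
We may replace $\vec v$ by $-\vec v$ at any time.

\noindent{\sc Case 1.} All $v_i$ are positive. If $v_i<\delta$, then
$\vec v\cdot\vec d_i\ge\delta$ and $\phi$ increases on the $i$-th finger. So
$\zeta=0$ and there are at most $8$ turning points.

\noindent{\sc Case 2.} The signs are mixed and $\zeta\le2$. Then $\sigma\le3$ and
the same bound holds.

\noindent{\sc Case 3.} Two fingers carry zeros. By (i) we may suppose that
$\vec v$ is near $-\e_k$, where $k$ is the remaining index. By (ii), $\phi$
decreases on both fingers. So each strand has at most one zero and both
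coordinates other than $v_k$ are positive. Thus $\zeta\le4$, and $\sigma=1$ by
\eqref{eq:sigma}.

\noindent{\sc Case 4.} A strand of the $i$-th finger has two zeros. We may
suppose that $\vec v$ is near $(\e_{i+1}-4\e_{i+2})/\sqrt{17}$. By (iii), $\phi$
is convex, so $v_i>0$. Then $v_{i+1}>v_i>0>v_{i+2}$, and $\vec v\cdot y<0$ for
each of the four points $y$. Again $\sigma=1$ and $\zeta\le4$. This proves (a).

For (b), consider the directions of the vectors $(\tau,1-\tau,-8)$ with
$0<\tau<1$. They are orthogonal to $\vec u_*$, and they have negative inner
products, bounded away from zero, with $\vec d_1$, $\vec d_2$ and the four points
$y$. The normals of $T_1$ and $T_2$ occur at a value of $\tau$ slightly above $0$
and a value slightly below $1$. Let $I$ be the arc between them. Near $I$ we have
$\sigma=1$ by \eqref{eq:sigma}. At most one finger carries zeros, one on each
strand. Near $\vec v_*$ no finger does.\qed

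\section{A folded strip}\label{sec:strip}

The curves $C$ and $C'$ share an arc from $\e_1$ to $\e_3$ containing the
fingers. Take the union of this arc, the bands between the strands of the
fingers, and the three cylinders of Lemma~\ref{lem:twist}. Let $B$ be a ball
which is a thin regular neighborhood of this union, with $\e_1,\e_3\in\partial B$
and with the rest of $C$ and $C'$ outside. All further changes take place in
$B$. If they turn $C'$ into a knot $K$, they therefore turn $C$ into
$K\sharp3_1$.

Choose four small rhombi $Q_1,\dots,Q_4$ with diagonals parallel to $\vec u_*$
and $\vec a$. Center them on strands of the fingers $2,3,3,1$ respectively,
beyond the cylinders, so that each meets $C'$ only at its center. The two
vertices on the diagonal parallel to $\vec a$ are also called apexes. Let
$\Gamma$ be the union of $C'$, the three cylinders, and the boundaries of the
rhombi. We use \cite[Theorem~1.1]{myers}.

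\begin{known}[Myers]
In a compact connected orientable $3$-manifold with no sphere in its boundary,
any finite union of disjoint proper arcs is homotopic, relative to its
endpoints, to one whose exterior is irreducible, has incompressible boundary,
and contains no essential torus or annulus.
\end{known}

Apply this to five arcs in the exterior of $\Gamma$ in $S^3$ which join
$T_1,Q_1,\dots,Q_4,T_2$ in this order, using each of their apexes once. Let $W$
be the exterior of $\Gamma$ and the resulting arcs. Since $C'$ is unknotted
outside $B$, we can isotope the arcs into $B$. Let $U'$ be a neighborhood of $I$
and $U\subset U'$ a small open disk about $\vec v_*$, both as in
Lemma~\ref{lem:core}(b). We now thicken the arcs to a strip in three steps.

\smallskip
\noindent{\sc Step 1.} Make the arcs polygonal and generic with respect to
projection along $\vec a$. Displace them in the direction $\vec a$ by a sawtooth
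function of small amplitude and large slope. This is an isotopy. Afterwards the
edges are alternately almost parallel to $\vec a$ and to $-\vec a$. We can
prescribe the first and last signs, and give each arc at least three edges.

Cut off the ten apexes by short edges parallel to $\vec u_*$. Replace the other
vertices of the arcs by short segments parallel to $\vec u_*$, and the edges by
the trapezoids between these segments. Each arc becomes an embedded strip.
Together with the tips and the rhombi we get a sequence of planar convex
{\em faces}
$$T_1=R_0,\ R_1,\ \dots,\ R_n,\ R_{n+1}=T_2 .$$
The faces $R_k$ and $R_{k+1}$ lie in different planes and share a {\em hinge\/}
$g_k$. Let $\vec u_k$ be the edge vector of $g_k$. Let $\vec w_k$ and
$\vec w_k'$ be orthogonal to it and point into $R_k$ and $R_{k+1}$. We choose
the signs in the sawtooth so that the strip folds back at every hinge, that is,
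$\vec w_k\cdot\vec a$ and $\vec w_k'\cdot\vec a$ have the same sign. If the slope
is large, the faces $R_1,\dots,R_n$ have unit normals $\nu_1,\dots,\nu_n$ in $U$.
Let $\nu_0$ and $\nu_{n+1}$ be the endpoints of $I$.

\smallskip
\noindent{\sc Step 2.} Move the planes of $R_1,\dots,R_n$ slightly and
generically, taking the lines where consecutive planes meet for the new hinges.
The spherical polygon $\nu_0\nu_1\dots\nu_{n+1}$ then lies in $U'$ and has only
transverse double points, all in $U$. Because the strip folds back, the segment
$\nu_k\nu_{k+1}$ and its antipode form the set
$$\{\vec v\perp\vec u_k\mid(\vec v\cdot\vec w_k)(\vec v\cdot\vec w_k')\le0\}.$$
Choose an interior point $\mu_k\in U$ of this segment which is not a double
point. Let $\vec c_k$ be a positive combination of $\vec w_k$ and $\vec w_k'$
orthogonal to $\mu_k$. The {\em half-segment\/} $\nu_k\mu_k$ and its antipode
form the set
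\begin{equation}\label{eq:half}
\{\vec v\perp\vec u_k\mid(\vec v\cdot\vec w_k)(\vec v\cdot\vec c_k)\le0\},
\end{equation}
and similarly for $\mu_k\nu_{k+1}$ and $\vec w_k'$. Choose thin neighborhoods in
$U'$ of all half-segments. We can arrange that no point lies in three of them,
that no point outside $U$ lies in two, and that their closures do not cover $U$.

\smallskip
\noindent{\sc Step 3.} For a very small $\ep'$, replace each hinge $g_k$ by a
cubic $\ep'$-arc for $(\vec u_k,\vec c_k,\mu_k)$ with the same endpoints. Then
shrink the boundary of each of $R_1,\dots,R_n$ towards an interior point, by a
homothety with ratio so close to $1$ that Lemma~\ref{lem:twist} applies at every
hinge. These boundaries become $n$ disjoint {\em rings}. Together with the
modified $C$ or $C'$ they form a link $L$ or $L'$.

\smallskip
Both links pass through $n+4$ cylinders. We denote these by $p_1,p_2,p_3$ on the
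fingers and by $g_0,\dots,g_n$ on the hinges.

\begin{prop}\label{prop:upper}
Insert any numbers of half twists in the cylinders of $L$ or $L'$ as in
Lemma~\ref{lem:twist}. The resulting curve has at most $2n+8$ turning points in
every generic direction, and $2n+4$ in some direction.
\end{prop}

\pf The two arcs through a cylinder have the same end tangent directions, and
twisting does not change them. So we may count as if each twisted arc were
inserted in one of the components of $L$ or $L'$ through its cylinder. With
straight hinges each ring has two turning points, and the remaining component is
governed by Lemma~\ref{lem:core}.

Consider the effect of replacing the straight hinge $g_k$ in the boundary of
$R_k$ by such an arc; the face $R_{k+1}$ is treated in the same way. We claim
that at most two turning points are added, and none unless $\pm\vec v$ lies in the
chosen neighborhood of $\nu_k\mu_k$. By (i), nothing changes unless $\vec v$ is
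near $\vec u_k^\perp$.

If $\vec v$ is near $\pm\nu_k$, then $\phi$ is monotone by (ii). Its end signs are
those of the cubic arc, on which $\phi$ has mean $\vec v\cdot\vec u_k$. Thus the
sign of the straight hinge is either kept or joined by one further sign, and at
most two sign changes are added.

Otherwise the sides before and after the hinge have the signs of
$-\vec v\cdot\vec w_k$ and $\vec v\cdot\vec w_k$. The straight hinge gives one sign
change between them, and the arc gives one or three. Outside the neighborhood of
the set \eqref{eq:half}, (ii) shows that $\phi'$ has the sign of
$\vec v\cdot\vec w_k$, so the arc gives only one. This proves the claim.

The total is therefore at most $2n+4+4$ for $\pm\vec v\in U$, at most $2n+6+2$
for $\pm\vec v\in U'-U$, and at most $2n+8$ elsewhere. It is $2n+4$ at points of
$U$ outside the chosen neighborhoods.\qed

\medskip
For odd $N\ge3$, let $K_N$ be obtained from $L'$ by inserting $N$ half twists at
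$g_0,\dots,g_{n-1}$ and $N+1$ half twists at $g_n,p_1,p_2,p_3$. The odd twists
join the $n+1$ components, so $K_N$ is a knot. The same twisting turns $L$ into
$K_N\sharp3_1$. Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:upper}
s[K_N]\le n+4,\qquad s[K_N\sharp3_1]\le n+4,\qquad b[K_N\sharp3_1]\le n+2 .
\end{equation}

\section{Topology of the examples}\label{sec:topology}

The first lemma uses the Coxeter quotients of Brunner \cite{brunner} and of
Baader, Blair and Kjuchukova \cite{bbk}.

\begin{lem}\label{lem:bridge}
$b[K_N]=n+1$.
\end{lem}

\pf The upper bound follows from \eqref{eq:upper} and
Theorem~\ref{thm:schubert}. Let $H$ be the Coxeter group on $s_0,\dots,s_n$ in
which $s_ks_{k+1}$ has order $N$ for $0\le k<n$ and all other pairs commute. Label
the component $C'$ of $L'$ by $s_0$ and the $k$-th ring by $s_k$.

Slide the hinges along each of the five strips until one ring, at neither end,
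occupies almost all of it. There is then a diagram of $L'$ in which the cylinders
contain no crossings and only $C'$, the four rhombi and the five long rings have
crossings. The labels of these ten components commute, so the Wirtinger relations
hold. Inserting $j$ half twists between strands labelled $x$ and $x'$ preserves
the labels outside the cylinder if $(xx')^j=1$. This is true in every cylinder.
Hence the group of $K_N$ maps onto $H$, with meridians going to reflections.

It follows that $H$ is generated by $b[K_N]$ reflections. In the geometric
representation of $H$ on $\R^{n+1}$, the roots of these reflections span the sum
of the images of $x-1$ over all $x\in H$. This sum is the whole space.\qed

\medskip
In each cylinder $x$ choose a transverse disk $D_x$ meeting the two strands. Let
$X$ be the exterior of $K_N\cup\bigcup_x\partial D_x$ in $S^3$. Up to
homeomorphism it does not depend on $N$, and the exteriors of the $K_N$ are Dehn
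fillings of $X$ along slopes tending to infinity. We use the torus decomposition
\cite{js}, Mostow rigidity, Thurston's hyperbolization and Dehn filling theorems
\cite{thurston1,thurston2}, and two further results
\cite{adams}, \cite[Theorem~5.1]{nr}.

\begin{known}[Adams]\label{thm:adams}
An incompressible thrice-punctured sphere in an orientable hyperbolic
$3$-manifold of finite volume is isotopic to a totally geodesic one. Cutting
along it and regluing by an orientation preserving homeomorphism again gives a
hyperbolic manifold.
\end{known}

\begin{known}[Neumann--Reid]\label{thm:chain}
A closed unknotted chain of at least five circles, each clasping its two
neighbors, is a hyperbolic link for any amount of twisting of the chain.
\end{known}

\begin{lem}\label{lem:hyperbolic}
$X$ is hyperbolic.
\end{lem}

\pf By Theorem~\ref{thm:adams} it suffices to treat the exterior $X_0$ of
$L'\cup\bigcup_x\partial D_x$. Let $Z_1,\dots,Z_5$ be regular neighborhoods of the
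five strips, containing the disks at their hinges. Let $F\subset X_0$ consist of
the five four-punctured spheres on the $\partial Z_j$ and the three
thrice-punctured spheres on the $D_{p_i}$. Cut $X_0$ along $F$. One piece is $W$.
Each other piece is the exterior of a tangle in some $Z_j$. The double of this
tangle is a chain as in Theorem~\ref{thm:chain}, in which rings alternate with
circles $\partial D_x$. It is hyperbolic, and the doubling sphere is totally
geodesic by Mostow rigidity.

So every piece is irreducible, and $F$ is incompressible in it. Moreover each
incompressible torus in a piece, and each incompressible annulus with boundary in
$F$, is parallel into the boundary of the piece. Hence $X_0$ is irreducible. Let
an incompressible torus meet $F$ minimally. Either it lies in one piece, or it is
cut into annuli. Each such annulus is parallel to an annulus containing exactly
one component of the intersection of its piece with $\partial X_0$, because no
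component of $F$ is an annulus. In both cases the torus is parallel to
$\partial X_0$. Since $X_0$ has more than three boundary tori, it is not Seifert
fibered, and so it is hyperbolic.\qed

\medskip
For large $N$ the knot $K_N$ is therefore hyperbolic. The length of its shortest
closed geodesic tends to zero, so each knot type occurs for only finitely many
$N$.

Suppose that a knot meets each of several disjoint disks transversely in two
points. Collapsing each disk to a point gives a four-valent graph. The half-edges
at a vertex fall into two pairs, its {\em ends}, one on each side of the disk.
For $K_N$ and the disks $D_x$ we get the graph $G$ of Figure~\ref{fig:graph}. It
is the edge-disjoint union of a triangle $p_1p_2p_3$ and the {\em cycles}
$$\ell_1,\ r_1,\ \dots,\ r_n,\ \ell_2,\quad\text{and}\quad\ell_3 .$$
Here $r_k$ is the $k$-th ring, and $\ell_j$ is the part of the $j$-th finger
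beyond $p_j$. Both cycles through $g_k$ pass from one end of $g_k$ to the other.
One end of $p_j$ belongs to $\ell_j$ and the other to the triangle.

\begin{figure}[t]
\begin{picture}(300,95)(0,0)
\put(20,70){\circle*{4}}\put(70,70){\circle*{4}}\put(120,70){\circle*{4}}
\put(180,70){\circle*{4}}\put(230,70){\circle*{4}}\put(280,70){\circle*{4}}
\put(150,24){\circle*{4}}\put(150,13){\circle{22}}
\qbezier(20,70)(45,90)(70,70)\qbezier(20,70)(45,55)(70,70)
\qbezier(70,70)(95,90)(120,70)\qbezier(70,70)(95,55)(120,70)
\qbezier(180,70)(205,90)(230,70)\qbezier(180,70)(205,55)(230,70)
\qbezier(230,70)(255,90)(280,70)\qbezier(230,70)(255,55)(280,70)
\qbezier(20,70)(40,44)(150,44)\qbezier(150,44)(260,44)(280,70)
\qbezier(20,70)(25,24)(150,24)\qbezier(150,24)(275,24)(280,70)
\put(143,67){$\cdots$}
\put(6,72){$p_1$}\put(285,72){$p_2$}\put(146,30){$p_3$}
\put(66,79){$g_0$}\put(116,79){$g_1$}\put(168,79){$g_{n-1}$}\put(226,79){$g_n$}
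\put(41,68){$\ell_1$}\put(91,68){$r_1$}\put(201,68){$r_n$}\put(251,68){$\ell_2$}
\put(165,8){$\ell_3$}
\end{picture}
\caption{The graph $G$}\label{fig:graph}
\end{figure}

\begin{lem}\label{lem:disks}
Let $D_x'$ be disjoint disks with $\partial D_x'=\partial D_x$, each meeting $K_N$
transversely twice. Their graph is isomorphic to $G$, with ends going to ends.
\end{lem}

\pf The disks $D_x$ and $D_x'$ give thrice-punctured spheres in $X$. They are
incompressible because the cusps are, so we may take them totally geodesic. At
each cusp they have parallel boundaries, and a thrice-punctured sphere has no
simple closed geodesic. Any two are therefore equal or disjoint. Suppose that
$D_x'\ne D_x$. The sphere $\Sigma=D_x\cup D_x'$ separates the two ends of $x$ and
meets $G$ in two further points, which lie on edges.

Call two cycles {\em adjacent\/} if they share a vertex, or are disjoint and have
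nonzero linking number. The sequence $\ell_1,r_1,\dots,r_n,\ell_2$ is a path for
this relation. It contains the four rhombi, no two of them consecutive, and in
their order these are adjacent to $\ell_2,\ell_3,\ell_3,\ell_1$. Hence the
adjacency graph stays connected when one cycle, or two consecutive members of the
path, are deleted.

Call a cycle {\em cut\/} if it meets $D_x'$. If $x=g_k$, the two cycles through
$x$ are cut once each. If $x=p_j$, every cycle meets $D_x'$ an even number of
times, so at most one is cut. Adjacent uncut cycles lie on the same side of
$\Sigma$. So all uncut cycles lie on one side. Let $B_x$ be the ball on the other
side.

A vertex in the interior of $B_x$ lies only on cut cycles. It must then be some
$p_k$, with $\ell_k$ cut. In that case both points of $D_x'\cap G$ lie on cycles,
and the other two $\ell_j$ are uncut. An edge of the triangle joins $p_k$ to a
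vertex $p_j\ne x$ outside $B_x$ without meeting $\Sigma$, which is absurd. Thus
$B_x$ meets $K_N$ in two arcs containing no other vertex. An arc with both ends
on $D_x$ would be the uncut cycle $\ell_3$, which is not in $B_x$. So both arcs
run from $D_x$ to $D_x'$. The balls $B_x$ are disjoint, and sliding along these
arcs gives the isomorphism.\qed

\begin{prop}\label{prop:identify}
Let $\mathcal D$ be a box diagram whose boxes have two strings, and let
$\mathcal D(t)$ be its filling with $t_j$ half twists in the $j$-th box. Suppose
that $\mathcal D(t^N)$ is equivalent to $K_N$ for infinitely many $N$. Then, along
a subsequence, there is a set $E$ of boxes such that $|t_j^N|\to\infty$ for
$j\in E$, and such that collapsing the boxes of $E$ in $\mathcal D(t^N)$ gives a
graph isomorphic to $G$, with ends going to ends.
\end{prop}

\pf We may assume that each $t_j^N$ has constant parity and is either constant or
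tends to $\pm\infty$. Among the sets of boxes of the second kind, choose a minimal
set $E$ with the following property. Along some subsequence there are
$\tilde t^N\equiv t^N\pmod2$ such that $\mathcal D(\tilde t^N)$ is equivalent to
$K_N$ and $\tilde t_j^N$ is constant for $j\notin E$. Then
$|\tilde t_j^N|\to\infty$ for $j\in E$. The graph depends only on the parities, so
we may work with $\tilde t^N$.

Let $Y$ be the exterior of $\mathcal D(\tilde t^N)$ and of circles $c_j$ around
the boxes of $E$. It does not depend on $N$. Fix meridians $\alpha_j$ of the $c_j$
for one value of $N$, and let $\lambda_j$ be the longitudes. The exterior of $K_N$
is the filling of $Y$ along slopes $\alpha_j+k_j\lambda_j$ with $|k_j|\to\infty$.

The minimality of $E$ has two consequences. First, $Y$ is irreducible. Otherwise
some $c_j$ would lie in a ball missing the knot, and its twisting would not affect
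the knot type. Second, no annulus in $Y$ joins $\lambda_j$ to another $\lambda_l$
or to a meridian of the knot. Otherwise Dehn twists along it would make $k_j=0$
without changing the knot type.

We claim that $Y$ is hyperbolic. Suppose that a Seifert piece $Z$ of its torus
decomposition meets $\partial N(c_j)$ in fibers of slope $\lambda_j$. Then $Z$
contains no other component of $\partial Y$. Indeed, a vertical annulus ending on
$\partial N(c_l)$ ends in $\lambda_l$, because $\mathrm{lk}(c_j,c_l)=0$. A
vertical annulus ending on the boundary torus of the knot ends in a curve which is
unknotted after filling. This curve is a meridian, because $K_N$ is nontrivial.
Also, two regular fibers of $Z$ have linking number zero in $S^3$. So there is no
exceptional fiber, near which they would be parallel $(p,q)$ cables with
$pq\ne0$. Thus $Z$ is the product of a circle and a planar surface with at least
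three boundary components. Its boundary remains incompressible after filling.

For large $N$, the hyperbolic pieces remain hyperbolic after filling. The other
Seifert pieces acquire fibers of large multiplicity, and their base orbifolds
remain hyperbolic. So all decomposing tori remain incompressible. A decomposing
torus bounding the piece next to the knot also remains non-peripheral. Since $K_N$
is hyperbolic, there is no decomposing torus and $Y$ is not Seifert fibered. This
proves the claim.

For large $N$ the cores of the filling of $X$, and likewise those of the filling
of $Y$, are isotopic to the set of all primitive closed geodesics shorter than a
fixed small constant. By Mostow rigidity, some equivalence from
$\mathcal D(\tilde t^N)$ to $K_N$ carries the circles $c_j$ onto the circles
$\partial D_x$. It carries transverse disks in the boxes of $E$ to disks $D_x'$ as
in Lemma~\ref{lem:disks}.\qed

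\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:boxes}}
A knot with $s(K)=s[K]$ has an equivalent inscribed polygon $P$ \cite{milnor}.
Inscribing does not increase any $b_{\vec v}$ \cite[Lemma~3]{jin}, so
$s(P)=s[K]$. Rotate $P$ so that its vertices have distinct heights, and put
$k=s[K]-b[K]\ge1$. Enclose each of the at most $2m$ local extrema of $z$ in a thin
slab containing no other vertex. There $P$ consists of boundedly many segments.

Consider one of the remaining slabs. By Proposition~\ref{prop:excess}, it does not
contain $M$ disjoint intervals each having a class of more than $k$ strands. Hence
fewer than $M$ points meet all such intervals. Cut the slab just below and just
above each of these points. This gives at most $2M$ intervals, all of whose classes
have at most $k$ strands. Apply Lemma~\ref{lem:collapse} to each.

We obtain a spatial graph with a number of straight edges bounded in terms of $m$.
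The knot type $[K]$ is recovered by replacing its vertices by braids with at most
$k$ strings. A generic projection to a vertical plane has boundedly many crossings
and vertices. Turning the vertices into boxes, we get one of finitely many box
diagrams.\qed

\medskip
The proof gives a little more. Each box corresponds to a class of strands of $P$
over an interval. Suppose that a box with two strings holds $t$ half twists. By
Lemma~\ref{lem:collapse}, the difference $f_i-f_j$ of its strands turns through an
angle of at least $(|t|-1)\pi$. Two strands are tangled on any interval where
their difference turns through $\pi$. So they are tangled on a number of disjoint
intervals which tends to infinity with $|t|$.

\subsection*{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:bridge} and Theorem~\ref{thm:schubert}, $b[K_N]=n+1$ and
$b[K_N\sharp3_1]=n+2$. Theorem~\ref{thm:kuiper} and Corollary~\ref{cor:finite}
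then give $s[K_N\sharp3_1]\ge n+4$ for all large $N$. In view of
\eqref{eq:upper}, it remains to prove that $s[K_N]\ge n+4$ for all large $N$.

Suppose that $s[K_N]\le n+3=b[K_N]+2$ for infinitely many $N$. Choose polygons
$P_N$ as in the proof of Theorem~\ref{thm:boxes}, with $m=n+3$. Infinitely many of
them give the same box diagram, and its boxes have two strings. Apply
Proposition~\ref{prop:identify} and fix a large $N$ in the resulting subsequence.
Each vertex of $G$ now corresponds to two strands of $P_N$ which are tangled on as
many disjoint intervals as we need.

Apply Lemma~\ref{lem:alternate} to the two strands at $p_3$, and let $h$ be the
resulting function, with gradient in the direction $\vec v$. Reversing $z$ and the
sign of $h$ if necessary, we may suppose that $\ell_3$ is attached to the lower
end. By $(*)$, the first of the four intervals contains a level where $h$ takes the
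same value on both strands. Cut both strands there. Above the cut each of them has
at least two turning points. These four points lie on the triangle of $G$.

At every other vertex, choose a subinterval free of turning points on which the
two strands are tangled $\Lambda$ times. By Lemma~\ref{lem:monotone}, $h$ increases
on both strands or decreases on both. Cut them at an interior level where $h$
takes the same value on both.

The cuts divide $P_N$ into the edges of $G$, and $h$ descends to a continuous
function on $G$. It has a maximum and a minimum on each $r_k$, and a local extremum
on each $\ell_j-\{p_j\}$. None of these occurs at a vertex $g_k$, because the
cycles pass through it from one end to the other and $h$ is monotone there. They
are therefore distinct turning points of $P_N$. Adding the four on the triangle,
we obtain
$$2b_{\vec v}(P_N)\ge2n+3+4 .$$
Hence $s(P_N)\ge n+4$, a contradiction.\qed

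\begin{thebibliography}{XX}
\bibitem{adams}
C.\ Adams, Thrice-punctured spheres in hyperbolic 3-manifolds,
Trans.\ Amer.\ Math.\ Soc.\ \textbf{287}(1985) 645--656.
\bibitem{adams-etal}
C.\ Adams, N.\ Agarwal, R.\ Allen, T.\ Khandhawit, A.\ Simons, R.\ Winarski and
M.\ Wootters, Superbridge and bridge indices for knots,
J.\ Knot Theory Ramifications \textbf{30}(2021) 2150009.
\bibitem{bbk}
S.\ Baader, R.\ Blair and A.\ Kjuchukova, Coxeter groups and meridional rank of
links, Math.\ Ann.\ \textbf{379}(2021) 1533--1551.
\bibitem{bt}
R.\ Blair and M.\ Tomova, Width is not additive,
Geom.\ Topol.\ \textbf{17}(2013) 93--156.
\bibitem{brunner}
A.M.\ Brunner, Geometric quotients of link groups,
Topology Appl.\ \textbf{48}(1992) 245--262.
\bibitem{fan}
K.\ Fan, A generalization of Tucker's combinatorial lemma with topological
applications, Ann.\ Math.\ \textbf{56}(1952) 431--437.
\bibitem{js}
W.\ Jaco and P.\ Shalen, Seifert fibered spaces in 3-manifolds,
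Mem.\ Amer.\ Math.\ Soc.\ \textbf{21}(1979), no.\ 220.
\bibitem{jeon-jin}
C.B.\ Jeon and G.T.\ Jin, There are only finitely many 3-superbridge knots,
J.\ Knot Theory Ramifications \textbf{10}(2001) 331--343.
\bibitem{jin}
G.T.\ Jin, Superbridge index of composite knots,
J.\ Knot Theory Ramifications \textbf{9}(2000) 669--682; arXiv:math/0001090.
\bibitem{kuiper}
N.\ Kuiper, A new knot invariant, Math.\ Ann.\ \textbf{278}(1987) 193--209.
\bibitem{milnor}
J.W.\ Milnor, On the total curvature of knots,
Ann.\ Math.\ \textbf{52}(1950) 248--257.
\bibitem{myers}
R.\ Myers, Excellent 1-manifolds in compact 3-manifolds,
Topology Appl.\ \textbf{49}(1993) 115--127.
\bibitem{nr}
W.D.\ Neumann and A.W.\ Reid, Arithmetic of hyperbolic manifolds,
\textit{Topology '90} (de Gruyter, Berlin, 1992) 273--310.
\bibitem{st}
M.\ Scharlemann and A.\ Thompson, On the additivity of knot width,
Geom.\ Topol.\ Monogr.\ \textbf{7}(2004) 135--144.
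\bibitem{schubert}
H.\ Schubert, \"Uber eine numerische Knoteninvariante,
Math.\ Z.\ \textbf{61}(1954) 245--288.
\bibitem{shonkwiler}
C.\ Shonkwiler, New superbridge index calculations from non-minimal
realizations, arXiv:2206.06950.
\bibitem{simonyi-tardos}
G.\ Simonyi and G.\ Tardos, Local chromatic number, Ky Fan's theorem, and circular
colorings, Combinatorica \textbf{26}(2006) 587--626.
\bibitem{thurston1}
W.P.\ Thurston, \textit{The Geometry and Topology of Three-Manifolds},
Princeton lecture notes, 1980.
\bibitem{thurston2}
W.P.\ Thurston, Three dimensional manifolds, Kleinian groups and hyperbolic
geometry, Bull.\ Amer.\ Math.\ Soc.\ \textbf{6}(1982) 357--381.
\end{thebibliography}

\end{document}
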